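\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\GL}{{\rm GL}}

\begin{document}
\title[]{Zeros of odd order of the $L$-functions of degree $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\small We prove that the $L$-function of every cuspidal automorphic representation of $\GL(4)$ over $\QQ$, of any conductor, has infinitely many nontrivial zeros of odd order. The analogous result for $\GL(3)$ is due to Booker. For $\GL(2r)$ with $r\geq 3$ we obtain, under the Ramanujan conjecture, infinitely many nontrivial zeros whose order is not divisible by $r$. The main step is to rule out certain Euler products with a functional equation of degree $2$ and a conductor which is in general irrational.}

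\section{Introduction}

The nontrivial zeros of a cuspidal $L$-function over $\QQ$ are expected to be simple, with finitely many exceptions. In degree $2$ it is known that there are infinitely many simple zeros, see \cite{CG},\cite{Bo2},\cite{BCK}. In higher degree it is already difficult to show that the orders of the zeros have no common factor. Booker \cite[Corollary 1.8]{Bo1} proved that every cuspidal $L$-function of degree $3$ has infinitely many nontrivial zeros of odd order. Oliver \cite[Corollary 1.3]{Ol} recently showed that in degree $n$ there are infinitely many nontrivial zeros of order not divisible by $r$, provided that $n/2<r<n$. Here we deal with the endpoint $r=n/2$, and in particular we settle the problem of the zeros of odd order in degree $4$.

\medskip
{\bf Theorem.} {\sl Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_4({\mathbb A}_\QQ)$. Then the complete $L$-function $\Lambda(s,\Pi)$ has infinitely many zeros of odd order.

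Moreover, let $r\geq3$ and let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_{2r}({\mathbb A}_\QQ)$ which is tempered at all but finitely many primes. Then $\Lambda(s,\Pi)$ has infinitely many zeros whose order is not divisible by $r$.}

\medskip
The first assertion is unconditional. It applies, for example, to the symmetric cube of any Maass newform which is not dihedral or tetrahedral \cite{KS}. The second one applies to the higher odd symmetric powers of a holomorphic newform of weight at least $2$ without complex multiplication \cite{NT}. We do not obtain simple zeros, nor a lower bound for the number of zeros in question up to a given height.

\smallskip
As in \cite{Bo1} and \cite{Ol}, we suppose the contrary and take the $r$-th root of the $L$-function. In those papers the root has degree between $1$ and $2$, and is excluded by the methods of Kaczorowski and Perelli \cite{KP1},\cite{KP2}. In our case it has degree $2$, where no classification is available; see \cite{BLZ} for the case of integer conductors and classical local factors. Here the local factors need not be classical, and the conductor is $N^{1/r}$, where $N$ is the conductor of $\Pi$.

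We first construct an additive twist of the root which transforms, up to square integrable errors, as if it had an integer conductor. To this end we use the functional equation and periodicity alternately, a device employed in \cite{KPR} and \cite{KP3} to study conductors. The twist destroys the Euler product, but it preserves the absolute values of the coefficients. This suffices to compute local mean values near the real axis since, following an idea of Holowinsky \cite{Ho}, we bound the shifted convolution sums without using cancellation. We arrive at a relation between the coefficients at primes and at squares of primes, which is incompatible with the cuspidality of $\Pi$.

\section{Notation}

We write $s=\sigma+it$, $z=x+iy$ and $e(z)=e^{2\pi iz}$, and $p$ always denotes a prime. Throughout, $\Pi$ is a representation of $\GL_{2r}({\mathbb A}_\QQ)$ as in the Theorem, so either $r=2$ or $\Pi$ is tempered at almost all primes. Implied constants may depend on $\Pi$. Let $N$ be the conductor of $\Pi$ and
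\[
F(s)=\prod_p\prod_{j=1}^{2r}\Big(1-\frac{\alpha_j(p)}{p^s}\Big)^{-1},\qquad
\Lambda(s,\Pi)=N^{s/2}F(s)\prod_{j=1}^{2r}\Gamma_\RR(s+\mu_j),
\]
where $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$. The Euler product converges absolutely for $\sigma>1$, both functions are entire of finite order, and $\Lambda(s,\Pi)=\epsilon\,\overline{\Lambda(1-\overline s,\Pi)}$ with $|\epsilon|=1$; see \cite[Section 2]{RS}. A twist by $|\det|^{i\tau}$ only translates the zeros, so we assume that
\begin{equation}\label{shift}
\sum_{j=1}^{2r}\Im\mu_j=0.
\end{equation}
We put
\[
\lambda(p)=\sum_j\alpha_j(p),\qquad b(p)=\sum_{i<j}\alpha_i(p)\alpha_j(p),\qquad A_p=\max_j|\alpha_j(p)|.
\]
By the Appendix of \cite{RS}, for every $p$ we have
\begin{equation}\label{RS}
A_p\leq p^{1/2-\theta},\qquad \theta=1/(4r^2+1).
\end{equation}

\smallskip
Let $q=N^{1/r}$, and define the multiplicative function $g$ by
\[
G(s)=\prod_p\prod_{j=1}^{2r}\Big(1-\frac{\alpha_j(p)}{p^s}\Big)^{-1/r}=\sum_{n=1}^\infty\frac{g(n)}{n^s}.
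\]
The binomial expansion gives
\begin{equation}\label{g}
g(p)=\frac{\lambda(p)}r,\qquad g(p^2)=\frac{r+1}{2r^2}\lambda(p)^2-\frac{b(p)}r,\qquad |g(p^k)|\leq(k+1)A_p^k.
\end{equation}
For $0<\eta<1/2$ we write
\[
L_\eta=\log\frac1\eta,\qquad Z=Z(\eta)=\sum_{n=1}^\infty\frac{|g(n)|^2}{n^{1+\eta}},\qquad E_p=\sum_{k=0}^\infty\frac{|g(p^k)|^2}{p^k}.
\]
Lemma \ref{lem:2} shows that $Z$ is finite, so $G(s)$ converges absolutely for $\sigma>1$. We denote by $\PP_\eta$ the probability measure giving mass $Z^{-1}|g(n)|^2n^{-1-\eta}$ to the positive integer $n$. The symbol $o(\cdot)$ refers to $\eta\to0$, all other data being fixed.

\smallskip
On the upper half-plane $\HH$ we consider the function
\[
f(z)=\sum_{n=1}^\infty g(n)e(nz).
\]
For $\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in{\rm SL}_2(\RR)$ we write $(h|\gamma)(z)=(cz+d)^{-1}h(\gamma z)$, and we put
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad v(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
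\]
Let $h_1,h_2$ be holomorphic on $\HH$ and let $I\subset\RR$ be an open interval. We say that $h_1\sim h_2$ on $I$ if every point of $I$ has a complex neighborhood $U$ such that $h_1-h_2$ is square integrable over $U\cap\HH$ with respect to $dx\,dy$. In this case $h_1|\gamma\sim h_2|\gamma$ on every open interval which $\gamma$ maps into $I$. Finally, a test function is a continuous function $\psi$ of compact support on $\HH\cup\RR$, and
\[
\langle h_1,h_2\rangle_\psi=\frac{4\pi}{Z}\iint_\HH\psi(z)h_1(z)\overline{h_2(z)}\,y^\eta\,dx\,dy.
\]

\section{Lemmas}

\begin{lem}\label{lem:1}
We have
\begin{equation}\label{size}
\sum_p\frac{A_p^2+|b(p)|^2}{p^{1+\eta}}\ll L_\eta,\qquad \sum_p\frac{A_p^4}{p^2}<\infty.
\end{equation}
For every Dirichlet character $\chi$ there are $\delta_1,\delta_2,\delta_3\in\{0,1\}$ such that the sums
\[
\sum_p\frac{\chi(p)|\lambda(p)|^2}{p^{1+\eta}},\qquad\sum_p\frac{\chi(p)\lambda(p)^2}{p^{1+\eta}},\qquad\sum_p\frac{\chi(p)b(p)}{p^{1+\eta}}
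\]
equal $\delta_jL_\eta+O_\chi(1)$ with $j=1,2,3$, respectively. Here $\delta_1=1$ if $\chi$ is principal, and $\delta_1=0$ if $\chi$ is nonprincipal with modulus coprime to $N$. If $\delta_3=1$, then $\chi(p)\lambda(p)^2=|\lambda(p)|^2$ for all but finitely many $p$.
\end{lem}
\begin{proof}
The bounds \eqref{size} are trivial in the tempered case, so let $r=2$. By Kim \cite[Theorem A]{Ki}, for almost all $p$ the numbers $\alpha_i(p)\alpha_j(p)$, $i<j$, are the Satake parameters of an isobaric sum of unitary cuspidal representations. The partial Rankin--Selberg convolution of such a sum with its dual converges absolutely for $\sigma>1$ and has a pole at $s=1$, see \cite{JS}, and its logarithm has nonnegative coefficients. The same is true for $\Pi$, hence
\[
\sum_p\frac{|\lambda(p)|^2+|b(p)|^2}{p^{1+\eta}}\ll L_\eta.
\]
For $p\nmid N$ the multisets $\{\overline{\alpha_j(p)}\}$ and $\{\alpha_j(p)^{-1}\}$ coincide. Thus the coefficients of $\prod_j(X-\alpha_j(p))$ have absolute values $1,|\lambda(p)|,|b(p)|,|\lambda(p)|,1$, and therefore $A_p^2\ll1+|\lambda(p)|^2+|b(p)|$. This gives the first bound in \eqref{size}. The second one follows, since $A_p^4p^{-2}\leq A_p^2p^{-1-2\theta}$ by \eqref{RS}.

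Now let $r$ be arbitrary, and let $S$ consist of $\infty$ and the primes dividing $N$ or the modulus of $\chi$. By \eqref{RS} and \eqref{size}, the three sums differ by $O_\chi(1)$ from the logarithms at $s=1+\eta$ of
\[
L^S(s,(\Pi\otimes\chi)\times\widetilde\Pi),\qquad L^S(s,(\Pi\otimes\chi)\times\Pi),\qquad L^S(s,\Pi,\wedge^2\otimes\chi).
\]
By \cite{JS} and \cite{Sh1}, the first function has a simple pole at $s=1$ if $\Pi\otimes\chi\simeq\Pi$, and is finite and nonzero there otherwise. The same holds for the second function, with the condition $\Pi\otimes\chi\simeq\widetilde\Pi$. By Shahidi \cite{Sh2}, the meromorphic functions $L^S(s,\Pi,\wedge^2\otimes\chi)$ and $L^S(s,\Pi,{\rm Sym}^2\otimes\chi)$ do not vanish at $s=1$. Their product is the second function. Hence the orders $\delta_j$ of the three poles lie in $\{0,1\}$, and $\delta_3\leq\delta_2$.

If $\delta_3=1$ then $\Pi\otimes\chi\simeq\widetilde\Pi$, so $\chi(p)\lambda(p)=\overline{\lambda(p)}$ for $p\notin S$. If $\chi$ is nonprincipal with modulus coprime to $N$, then $\Pi\otimes\chi$ is ramified at a prime where $\Pi$ is not, so $\delta_1=0$.
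\end{proof}

\begin{lem}\label{lem:2}
The sum $Z(\eta)$ is finite and tends to infinity as $\eta\to0$. Let $D$ be square-free and coprime to $N$. Then the distribution of $n\,(\bmod\,D)$ under $\PP_\eta$ has a limit as $\eta\to0$. In the limit the residues modulo the primes $p|D$ are independent, and each nonzero class $(\bmod\,p)$ has probability $1/(E_p(p-1))$.
\end{lem}
\begin{proof}
By \eqref{RS} and \eqref{g}, for any Dirichlet character $\chi$ we have
\[
\sum_{n=1}^\infty\frac{\chi(n)|g(n)|^2}{n^{1+\eta}}=\prod_p\Big(1+\frac{\chi(p)|\lambda(p)|^2}{r^2p^{1+\eta}}+O\Big(\frac{A_p^4}{p^2}\Big)\Big).
\]
Hence the first assertion follows from Lemma \ref{lem:1}. Let $\chi$ have modulus $d|D$. If $\chi$ is nonprincipal, then Lemma \ref{lem:1} and the inequality $|1+w|\leq\exp(\Re w+|w|^2/2)$ show that the product is bounded, so the mean of $\chi$ under $\PP_\eta$ tends to $0$. If $\chi$ is principal, its mean tends to $\prod_{p|d}E_p^{-1}$. These are the means under the stated distribution, and the characters to the moduli $d|D$ span all functions on $\ZZ/D\ZZ$.
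\end{proof}

\begin{lem}\label{lem:3}
For fixed integers $M\geq1$ and $h\neq0$ we have
\[
\sum_{\substack{k\geq1\\Mk+h\geq1}}\frac{|g(Mk+h)g(k)|}{k^{1+\eta}}=o(Z).
\]
\end{lem}
\begin{proof}
We use Tur\'an's variance argument. By Lemma \ref{lem:1},
\[
\sum_p(E_p-1)p^{-\eta}=r^{-2}L_\eta+O(1)\leq\tfrac14L_\eta+O(1).
\]
Thus the primes with $E_p>1+1/(2p)$ contribute at most $\frac12L_\eta+O(1)$ to $\sum_pp^{-1-\eta}$. Consequently there are finite sets $\mathcal R$ of primes $p\nmid hMN$ satisfying $E_p\leq1+1/(2p)$, with $H=\sum_{p\in\mathcal R}1/p$ arbitrarily large. Let $w(n)$ be the number of primes of $\mathcal R$ dividing $n$.

Consider the limit distribution in Lemma \ref{lem:2}, and let $p\in\mathcal R$. The event $p|n$ has probability $1-1/E_p\leq1/(2p)$, while the event $p|Mk+h$ has probability $1/(E_p(p-1))$, which lies between $1/p$ and $2/p$. By independence and Chebyshev's inequality,
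\[
\lim_{\eta\to0}\PP_\eta\{n:w(n)\geq\tfrac34H\}\leq\frac8H,\qquad
\lim_{\eta\to0}\PP_\eta\{k:w(Mk+h)<\tfrac34H\}\leq\frac{32}H.
\]
We split the sum in the lemma according as $w(Mk+h)\geq\frac34H$ or not, and apply the Cauchy--Schwarz inequality to each part. In the first part we keep the condition in the sum of $|g(n)|^2$, where $n=Mk+h\asymp k$, and in the second part we keep it in the sum of $|g(k)|^2$. For small $\eta$ the total is then $\ll_{M,h}ZH^{-1/2}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:4}
Let $M\geq1$ be an integer, $\beta_1,\beta_2\in\RR$, $h_1(z)=f((z+\beta_1)/M)$ and $h_2(z)=f(z+\beta_2)$. Then for every test function $\psi$
\[
\langle h_1,h_2\rangle_\psi=\frac1Z\sum_{k=1}^\infty\frac{g(Mk)\overline{g(k)}e(k(\beta_1-\beta_2))}{k^{1+\eta}}\int_\RR\psi(x)\,dx+o(1).
\]
\end{lem}
\begin{proof}
Consider the complex measure $d\mu_\eta=4\pi Z^{-1}h_1\overline{h_2}\,y^\eta dx\,dy$ on $(\RR/M\ZZ)\times(0,\infty)$. Its total variation is bounded as $\eta\to0$, by Parseval's identity and the Cauchy--Schwarz inequality. For fixed $y_0>0$, its variation on $y\geq y_0$ is $O(1/Z)=o(1)$. Hence we may replace $\psi(z)$ by $\psi(x)$ with an error $o(1)$.

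Next we approximate $\sum_{j\in\ZZ}\psi(x+jM)$, which has mean value $M^{-1}\int_\RR\psi(x)dx$, uniformly by trigonometric polynomials. It remains to evaluate, for fixed $h\in\ZZ$,
\[
\frac1M\int e\Big(-\frac{hx}M\Big)d\mu_\eta=\frac{4\pi\Gamma(1+\eta)}Z\sum_{\substack{n,k\geq1\\n=Mk+h}}\frac{g(n)\overline{g(k)}e(n\beta_1/M-k\beta_2)}{(2\pi(n/M+k))^{1+\eta}}.
\]
For $h\neq0$ this is $o(1)$ by Lemma \ref{lem:3}, and $h=0$ gives the main term.
\end{proof}

\begin{lem}\label{lem:5}
The group generated by $u(1)$ and $v(q)$ contains a matrix whose lower left entry $c$ is such that $c^2$ is a positive integer.
\end{lem}
\begin{proof}
If $r=2$ we take $v(q)$. In general it suffices to find a product of matrices $u(m)$ and $v(nX)$, with $m,n\in\ZZ$, whose lower left entry is a nonzero constant multiple of $X^r$. Indeed, the constant is then an integer, and we put $X=q$. We may even allow $m,n\in\QQ$: if $d$ is a common denominator, we conjugate by ${\rm diag}(d,1)$ and replace $X$ by $d^2X$.

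Let $a\in\QQ[X]$ have degree at most $r-1$. For $0\leq k\leq r-1$ and $j\in\{0,1\}$, $j\leq k$, consider the linear map sending a polynomial $P$ in the span of $X^j,\dots,X^k$ to the coefficients of $X^{r-1-k+j},\dots,X^{r-1}$ in $Pa$. Its determinant is a polynomial in the coefficients of $a$, and is nonzero for $a=X^{r-1-k}$. Hence we can fix $a$ so that all these maps are injective.

Now we expand $a/X^r$ as a Stieltjes continued fraction. Let $\rho_0=X^r$, $\rho_1=a$ and
\begin{align*}
\rho_{2k}&=\rho_{2k-2}-n_kX\rho_{2k-1}&&(1\leq k\leq r),\\
\rho_{2k+1}&=\rho_{2k-1}-m_k\rho_{2k}&&(1\leq k\leq r-1),
\end{align*}
where the nonzero rational numbers $n_k,m_k$ are chosen to cancel the leading terms. This is possible because
\[
\deg\rho_{2k}=r-k,\qquad\deg\rho_{2k+1}=r-k-1\qquad(0\leq k\leq r-1).
\]
To see this, note that by induction $\rho_i\equiv P_ia\ (\bmod\,X^r)$ for $i\geq1$, where $P_i$ has exact degree $[i/2]$ and $X|P_i$ for even $i$. If $\rho_i$ had smaller degree than stated, then $P_i$ would lie in the kernel of one of the above maps.

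Thus $\rho_{2r-1}$ is a nonzero constant, while $\rho_{2r}=0$, being constant and divisible by $X$. Reversing the steps we get
\[
\begin{pmatrix}a\\X^r\end{pmatrix}=v(n_1X)u(m_1)\cdots u(m_{r-1})v(n_rX)\begin{pmatrix}\rho_{2r-1}\\0\end{pmatrix},
\]
as required.
\end{proof}

In the last two lemmas we suppose that the Theorem fails for $\Pi$, that is
\begin{equation}\label{hyp}
\text{all but finitely many zeros of $\Lambda(s,\Pi)$ have order divisible by $r$.}
\end{equation}

\begin{lem}\label{lem:6}
Assume \eqref{hyp} and let
\[
f^*(z)=\frac1z\sum_{n=1}^\infty\overline{g(n)}\,e\Big(-\frac n{qz}\Big).
\]
Then there are constants $\kappa_\pm\neq0$ such that $f\sim\kappa_+f^*$ on $(0,\infty)$ and $f\sim\kappa_-f^*$ on $(-\infty,0)$.
\end{lem}
\begin{proof}
Let $T$ be large. By \eqref{hyp}, $G$ continues to a holomorphic $r$-th root of $F$ on each of the half-planes $\pm t>T-1$. It has polynomial growth on vertical strips, and the convexity bound $F(\frac12+it)\ll|t|^{r/2+\varepsilon}$ gives
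\begin{equation}\label{conv}
|G(\tfrac12+it)|^2\ll|t|^{3/2}.
\end{equation}
The function $F(s)/\overline{F(1-\overline s)}$ is holomorphic and nonzero on these half-planes. By \eqref{shift} and Stirling's formula, on each of the half-lines $\sigma=\frac12$, $\pm t\geq T$ it equals a constant of modulus $1$ times
\[
\Big(N\Big(\frac{|t|}{2\pi e}\Big)^{2r}\Big)^{-it}\big(1+O(1/|t|)\big).
\]
Its $r$-th root $G(s)/\overline{G(1-\overline s)}$ is continuous, and hence has the same form with $N$ replaced by $q$ and $2r$ by $2$. Let $\Phi(s)=(\sqrt q/2\pi)^s\Gamma(s)G(s)$. Using Stirling's formula again, we find constants $\omega_\pm$ of modulus $1$ such that
\begin{equation}\label{Phi}
\Phi(s)-\omega_\pm\overline{\Phi(s)}\ll\frac{|G(s)|}{|t|}e^{-\pi|t|/2}\qquad(\sigma=\tfrac12,\ \pm t\geq T).
\end{equation}

Let $\phi=\arg z\in(0,\pi/2)$ and $w=-i\sqrt q\,z$. Then
\[
f(z)=\frac1{2\pi i}\int_{(2)}\Phi(s)w^{-s}ds,\qquad|w^{-s}|=|w|^{-\sigma}e^{t(\phi-\pi/2)}.
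\]
We move the part $t\leq-T$ of the path to $\sigma=\frac12$. The rest of the path and the horizontal segment contribute $O(1)$, uniformly in $\phi$ and for $|z|$ in compact subsets of $(0,\infty)$. Thus, with $s=\frac12+it$,
\[
f(z)=\frac1{2\pi}\int_{-\infty}^{-T}\Phi(s)w^{-s}dt+O(1).
\]
We apply this also at the point $1/(q\overline z)$, which has argument $\phi$ and corresponds to $1/\overline w$. Since $\overline{f(1/(q\overline z))}=zf^*(z)$ and $\overline s=1-s$, we obtain
\[
f(z)-\frac{i\omega_-}{\sqrt q}f^*(z)=\frac1{2\pi}\int_{-\infty}^{-T}\big(\Phi(s)-\omega_-\overline{\Phi(s)}\big)w^{-s}dt+O(1).
\]
Denote the last integral by $R(z)$. Plancherel's theorem, \eqref{conv} and \eqref{Phi} give
\[
\int_0^\infty|R(\varrho e^{i\phi})|^2d\varrho\ll\int_T^\infty t^{-1/2}e^{-2\phi t}dt\ll\phi^{-1/2}.
\]
This is integrable in $\phi$, which proves the assertion on $(0,\infty)$. For $\pi/2<\phi<\pi$ we argue in the same way with the part $t\geq T$ of the path.
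\end{proof}

\begin{lem}\label{lem:7}
Assume \eqref{hyp}. Then there exist $x_0\in\RR$ and a positive integer $Q$, divisible by $N$, such that the function $f_0(z)=f(z+x_0)$ satisfies
\[
f_0|v(-Qk)\sim f_0\quad\text{on }(-1/Q,0)
\]
for every integer $k\geq1$.
\end{lem}
\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&*\\c&*\end{smallmatrix}\right)$ be the matrix in Lemma \ref{lem:5}, and write $\gamma=\gamma_1\cdots\gamma_n$ with each $\gamma_j$ equal to $u(\pm1)$ or $v(\pm q)$. Let $I_n=(x_1,\infty)$ and $I_{j-1}=\gamma_jI_j$. If $x_1$ is large, then no $I_j$ contains $0$ or $\infty$, so each $I_j$ is a subinterval of $(0,\infty)$ or of $(-\infty,0)$.

By periodicity we have $f|u(\pm1)=f$ and $f^*|v(\pm q)=f^*$. Hence Lemma \ref{lem:6} gives $f|\gamma_j\sim\kappa_jf$ on $I_j$ with constants $\kappa_j$, and therefore $f|\gamma\sim\kappa f$ on $I_n$ with $\kappa=\kappa_1\cdots\kappa_n$. For $k\geq1$ the matrix $u(k)$ maps $I_n$ into itself and fixes $f$, so $f|\gamma u(k)\sim f|\gamma$ on $I_n$. Thus $f|\gamma u(k)\gamma^{-1}\sim f$ on $I_0$, which is an interval with right endpoint $x_0=a/c$. Since
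\[
\gamma u(k)\gamma^{-1}=u(x_0)v(-c^2k)u(-x_0),
\]
the lemma holds with any sufficiently large multiple $Q$ of $c^2N$.
\end{proof}

\section{Proof of the Theorem}

We assume \eqref{hyp} and take $x_0$, $Q$ and $f_0$ as in Lemma \ref{lem:7}. Let $m=1+Ql$ with an integer $l\geq1$. We start from the following identity, of the kind used in Weil's converse theorem \cite{We}:
\[
v(-Qm)\,u(-l/m)=BV,\qquad B=\begin{pmatrix}1/m&-l/m\\0&m\end{pmatrix},\quad V=v(-Q).
\]
If $x$ lies in $I=(-1/(Qm),0)$, then both $x$ and $x-l/m$ lie in $(-1/Q,0)$. Hence by Lemma \ref{lem:7}
\[
f_0|u(-l/m)\sim f_0|BV\quad\text{and}\quad f_0\sim f_0|V\qquad\text{on }I.
\]
Let $\psi\geq0$ be a test function whose support meets $\RR$ only inside $I$, with $\int_\RR\psi(x)dx=1$. With respect to the measure $\psi y^\eta dx\,dy$, the functions $f_0$ and $f_0|u(-l/m)$ have $L^2$-norm $O(Z^{1/2})$, while the two differences above have bounded $L^2$-norm. Since $Z\to\infty$, we get
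\[
\langle f_0|u(-l/m),f_0\rangle_\psi=\langle f_0|BV,f_0|V\rangle_\psi+o(1).
\]

On the right hand side we take $Vz$ as the new variable. Define the test function $\psi^*$ by $\psi^*(Vz)=\psi(z)|1-Qz|^2$, so that $\int_\RR\psi^*(x)dx=1$. The substitution produces the weight $\psi^*$ and an extra factor $|1-Qz|^{2\eta}$, which tends to $1$ uniformly on the support of $\psi$. Therefore
\[
\langle f_0|u(-l/m),f_0\rangle_\psi=\langle f_0|B,f_0\rangle_{\psi^*}+o(1).
\]
Now $(f_0|B)(z)=m^{-1}f((z-l+m^2x_0)/m^2)$, so Lemma \ref{lem:4} applies to both sides and yields
\begin{equation}\label{key}
\frac mZ\sum_{k=1}^\infty\frac{|g(k)|^2e(-kl/m)}{k^{1+\eta}}=\frac1Z\sum_{k=1}^\infty\frac{g(m^2k)\overline{g(k)}e((m^2-1)kx_0)}{k^{1+\eta}}+o(1).
\end{equation}

\smallskip
Next we choose the primes which will divide $m$. By \eqref{size} and the Cauchy--Schwarz inequality we can fix $K\geq1$ so large that
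\begin{equation}\label{K}
\sum_{A_p>K}\frac{1+|b(p)|}{p^{1+\eta}}\leq\frac{L_\eta}{20}.
\end{equation}
Let $\mathcal P$ be the set of primes $p\nmid Q$ with $A_p\leq K$ and $p>4K^2$. Along a suitable sequence of $\eta\to0$, the distribution of $kx_0\,(\bmod\,1)$ under $\PP_\eta$ converges weakly to a probability measure $\nu$ on $\RR/\ZZ$. Note that $\nu$ does not depend on $m$.

Let $J\geq2$ be even, and let $m=p_1\cdots p_J\equiv1\,(\bmod\,Q)$ with distinct $p_j\in\mathcal P$. Since $(l,m)=1$, by Lemma \ref{lem:2} and \eqref{g} the left hand side of \eqref{key} tends to
\[
\prod_{p|m}p\Big(1-\frac1{E_p}-\frac1{E_p(p-1)}\Big)=\prod_{p|m}\Big(|g(p)|^2-1+O_K\Big(\frac1p\Big)\Big).
\]
On the right hand side we replace $g(m^2k)$ by $g(m^2)g(k)$. This affects only the terms with $(k,m)>1$. By multiplicativity and \eqref{g}, the terms with $p_j|k$ contribute $O_{J,K}(1/p_j)$, both before and after the replacement. Passing to the limit along our sequence, we obtain
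\begin{equation}\label{rel}
\prod_{j=1}^J\big(1-|g(p_j)|^2\big)=\prod_{j=1}^Jg(p_j^2)\int e((m^2-1)x)\,d\nu(x)+O_{J,K}\Big(\sum_{j=1}^J\frac1{p_j}\Big).
\end{equation}

\smallskip
We show that \eqref{rel} fails on average. For a bounded function $h$ on $\mathcal P$ let
\[
\EE_\eta\big(h(p)\big)=\frac1{L_\eta}\sum_{p\in\mathcal P}\frac{h(p)}{p^{1+\eta}}.
\]
By Lemma \ref{lem:1} we have $0\leq\EE_\eta(|\lambda(p)|^2)\leq1+o(1)$, and hence $\EE_\eta(|g(p)|^2)\leq\frac14+o(1)$. In view of \eqref{K}, this gives
\begin{equation}\label{av1}
\begin{split}
\EE_\eta\big(1-|g(p)|^2\big)&\geq\tfrac7{10}+o(1),\\
\big|\EE_\eta\big(\chi(p)(1-|g(p)|^2)\big)\big|&\leq\tfrac3{10}+o(1)\qquad(\chi\text{ nonprincipal}).
\end{split}
\end{equation}
Moreover, for every Dirichlet character $\chi$
\begin{equation}\label{av2}
\big|\EE_\eta\big(\chi(p)g(p^2)\big)\big|\leq\tfrac35+o(1).
\end{equation}
Indeed, by \eqref{g}, \eqref{K} and Lemma \ref{lem:1}, this mean differs by at most $\frac1{20}+o(1)$ from
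\[
\frac{r+1}{2r^2}\,\EE_\eta\big(\chi(p)\lambda(p)^2\big)-\frac{\delta_3}r.
\]
If $\delta_3=0$, the last expression has modulus at most $\frac38+o(1)$. If $\delta_3=1$ then $\chi(p)\lambda(p)^2=|\lambda(p)|^2$ for almost all $p$, so it lies within $o(1)$ of the interval $[-\frac12,0]$.

We multiply \eqref{rel} by the indicator function of $m\equiv1\,(\bmod\,Q)$, and apply $\EE_\xi$ in the variable $p_1$ and $\EE_\eta$ in each of $p_2,\dots,p_J$. Then we let first $\xi\to0$ and afterwards $\eta\to0$, both through the reciprocals of the integers. The error term contributes nothing in the limit, and neither do the tuples with a repeated prime, since all terms are bounded. Detecting the congruence by characters $(\bmod\,Q)$ and using \eqref{av1}, we see that the lower limit of the average of the left hand side is at least
\begin{equation}\label{low}
\frac1{\varphi(Q)}\Big(\frac7{10}\Big)^J-\Big(\frac3{10}\Big)^J.
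\end{equation}
The average of the main term on the right hand side is $\int e(-x)S(x)\,d\nu(x)$, where $S(x)$ is the average of
\[
{\bf 1}_{m\equiv1\,(\bmod\,Q)}\,e(m^2x)\prod_{j=1}^Jg(p_j^2).
\]
We claim that for every real $x$
\begin{equation}\label{up}
\limsup_{\eta\to0}\,\limsup_{\xi\to0}|S(x)|\leq3K^2\Big(\frac35\Big)^{J-1}.
\end{equation}

\smallskip
Suppose first that $x$ is rational. Then the function $m\mapsto{\bf 1}_{m\equiv1\,(\bmod\,Q)}e(m^2x)$ has a period $D$. For $(m,D)=1$ it equals $\sum_\chi c_\chi\chi(m)$, where $\chi$ runs over the characters $(\bmod\,D)$ and $\sum_\chi|c_\chi|^2\leq1$. The primes dividing $D$ are negligible in the limit, so we may replace $S(x)$ by
\[
\sum_\chi c_\chi\,\EE_\xi\big(\chi(p)g(p^2)\big)\,\EE_\eta\big(\chi(p)g(p^2)\big)^{J-1}.
\]
Since $|g(p^2)|\leq3K^2$ on $\mathcal P$, orthogonality and Dirichlet's theorem show that
\[
\sum_\chi\big|\EE_\xi\big(\chi(p)g(p^2)\big)\big|^2=\varphi(D)\sum_{\substack{a\,(\bmod\,D)\\(a,D)=1}}\big|\EE_\xi\big({\bf 1}_{p\equiv a\,(\bmod\,D)}\,g(p^2)\big)\big|^2
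\]
has upper limit at most $9K^4$. Hence \eqref{up} follows from \eqref{av2} and the Cauchy--Schwarz inequality.

Suppose now that $x$ is irrational. We detect the congruence by characters and put $n=p_2\cdots p_J$. Then $S(x)$ is the arithmetic mean of $\varphi(Q)$ bilinear forms
\[
\EE_\xi\Big(\chi(p)g(p^2)\sum_n\beta(n)e(xn^2p^2)\Big),
\]
where $\beta(n)$ is independent of $\xi$, $\sum_n|\beta(n)|<\infty$ and $\beta(n)\ll_{J,K}L_\eta^{1-J}/n$. We apply the Cauchy--Schwarz inequality and extend the sum over $p$ to all primes. The squared modulus of such a form is thus
\[
\ll_K\sum_{n,n'}|\beta(n)\beta(n')|\,\Big|\frac1{L_\xi}\sum_p\frac{e(x(n^2-n'^2)p^2)}{p^{1+\xi}}\Big|.
\]
By a theorem of Vinogradov, see \cite{Rh}, the sequence $\alpha p^2$ is uniformly distributed $(\bmod\,1)$ for every irrational $\alpha$. By partial summation, the last factor therefore tends to $0$ as $\xi\to0$ whenever $n\neq n'$. By dominated convergence, the double sum tends to $\sum_n|\beta(n)|^2\ll_{J,K}L_\eta^{2-2J}$, and this tends to $0$ with $\eta$. Thus \eqref{up} holds in this case as well.

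\smallskip
Finally, $S(x)$ is bounded uniformly in $x$, $\xi$ and $\eta$. Hence \eqref{low}, \eqref{up} and two applications of Fatou's lemma give
\[
\frac1{\varphi(Q)}\Big(\frac7{10}\Big)^J-\Big(\frac3{10}\Big)^J\leq3K^2\Big(\frac35\Big)^{J-1}.
\]
Since $Q$ and $K$ do not depend on $J$, this is false for large $J$. Therefore \eqref{hyp} cannot hold, and the Theorem follows.

\end{document}
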